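\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sn}{\mathsf n}
\newcommand{\df}{\mathrm{def}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[The Sharp Light Cone]{The Sharp Light Cone of the Fibonacci XY Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

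\begin{abstract}
We determine the Lieb-Robinson light cone of the isotropic XY chain in a Fibonacci magnetic field, up to constant factors, at every coupling $\lambda>0$. Its radius at time $t$ is $t^\al(\log\log t)^{1-\al}$, where $\al$ is the upper transport exponent of the Fibonacci Hamiltonian. At distances $d\le t$ outside the cone, commutators of observables with arbitrarily large supports decay like $\exp(-c(d/t^\al)^{1/(1-\al)})$. A matching lower bound holds already for two single spins.

We also compute $\al$ in closed form, and find that $\al<1$ for all $\lambda>0$. Our results sharpen and correct the anomalous Lieb-Robinson bound of Damanik, Lemm, Lukic and Yessen: exponential decay in $d-vt^\beta$ turns out to be impossible for every $\beta<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a spin system with short-range interactions, the Lieb-Robinson (LR) bound \cite{LR} confines the effect of a local perturbation to a region that grows linearly in time. An inhomogeneous field can slow this growth. In the XY chain, a random field stops it altogether \cite{HSS}.

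Damanik, Lemm, Lukic and Yessen \cite{DLLY,PRL} discovered that a Fibonacci field produces an intermediate behavior. They showed that the light cone has radius $t^{\al_u^++o(1)}$, where $\al_u^+$ is the upper transport exponent of the one-body Fibonacci Hamiltonian. Their analysis excludes the critical exponent itself and takes one of the observables on a single site. The value of $\al_u^+$ was expressed by Damanik, Gorodetski and Yessen \cite{DGY} through an infimum over all periodic orbits of the trace map, which was not evaluated.

In this paper we evaluate that infimum, prove an LR bound at the critical exponent for arbitrary observables, and show that this bound is optimal. The light cone is not a pure power: it carries an iterated logarithm. Our lower bound also shows that the tail stated in \cite{DLLY,PRL} is too strong. We explain this in Section~\ref{s:remark}.

\section{Main Results}

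\subsection{The Model}
Let $\phi=(1+\sqrt5)/2$, $\lambda>0$ and $\omega\in[0,1)$. On $(\C^2)^{\otimes n}$ we consider
\[
H_n^{XY}=-\sum_{j=1}^{n-1}(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})+\sum_{j=1}^nV_j\sigma^z_j,
\]
where $V_j=\lambda\chi_{[1-\phi^{-1},1)}(j\phi^{-1}+\omega \bmod 1)$. We write $\tau_t(A)=e^{itH_n^{XY}}Ae^{-itH_n^{XY}}$, and $\cA_J$ for the observables supported in $J\subset[1,n]$. The one-body Hamiltonian $H_n$ acts on $\C^n$ by
\[
(H_nu)(l)=u(l+1)+u(l-1)+V_lu(l),\qquad u(0)=u(n+1)=0.
\]
Throughout, $c$ and $C$ are positive constants that depend \emph{only on $\lambda$} and may change between occurrences.

\subsection{Sharp Anomalous Lieb-Robinson Bounds}

\begin{defn}
We set
\[
h_2=\arcosh\Big(\sqrt{\lambda^2+\tfrac{25}{4}}-1\Big),\qquad h_3=\arsinh\Big(2+\tfrac{\lambda^2}{2}\Big),
\]
and define $\mu$, $\al$ and $\Phi$ by
\begin{equation}\label{e:alpha}
\log\mu=\min\Big\{\frac{h_2}2,\frac{h_3}3\Big\},\qquad \al=\frac{\log\phi}{\log\mu},\qquad
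\Phi(d,t)=\Big(\frac d{t^\al}\Big)^{\frac1{1-\al}}.
\end{equation}
\end{defn}

Since $\arcosh\frac32=2\log\phi$ and $\arsinh 2=3\log\phi$, we have $0<\al<1$.

\begin{thm}[First main result]\label{t:upper}
Let $\lambda>0$, $1\le j<j'\le n$ and $d=j'-j\le t$. For all $A\in\cA_{[1,j]}$ and $B\in\cA_{[j',n]}$,
\[
\max_{|s|\le t}\|[\tau_s(A),B]\|\le C\|A\|\|B\|\,\log(2+t)\,e^{-c\Phi(d,t)}.
\]
\end{thm}

Times shorter than $d$ are covered by the choice $t=d$, which gives the bound $C\|A\|\|B\|e^{-cd}$.

\begin{thm}[Second main result]\label{t:lower}
Let $\lambda>0$. If $d=j'-j$ satisfies $C\le d\le ct$, and if $j>2d$ and $j'+2d\le n$, then
\[
\max_{0\le s\le t}\|[\tau_s(\sigma^x_j),\sigma^x_{j'}]\|\ge c\min\big\{1,\ (\log t)\,e^{-C\Phi(d,t)}\big\}.
\]
\end{thm}

Thus, for large $t$, commutators reach order one when $\Phi\le c\log\log t$, and are at most $Ce^{-c\Phi}$ when $\Phi\ge C\log\log t$. For every phase, the radius of the light cone is therefore comparable to
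\[
t^\al(\log\log t)^{1-\al}.
\]

\subsection{The Value of the Transport Exponent}
Let $H$ be the half-line version of $H_n$. As in \cite{DLLY}, $\al_u^+$ is the supremum of those $\beta\ge0$ for which $\sum_{l>t^\beta-1}|\langle\delta_l,e^{-itH}\delta_1\rangle|^2$ does not decay faster than every power of $t$.

\begin{thm}\label{t:exponent}
For every $\lambda>0$, the exponent $\al_u^+$ equals the number $\al$ in \eqref{e:alpha}.
\end{thm}

\subsection{Discussion}
The numbers $h_2/2$ and $h_3/3$ are the Lyapunov exponents of two orbits of the trace map, of periods two and six (three, up to signs). The second is the smaller one at weak coupling and the first at strong coupling. Numerically, they cross at $\lambda\approx3.59$. In particular,
\[
1-\al_u^+\sim\frac{\lambda^2}{6\sqrt5\,\log\phi}\qquad(\lambda\to0).
\]

Previously, explicit upper bounds on $\al_u^+$ were available for $\lambda\ge8$, along with the large coupling asymptotics \cite{DT07,DT08} and the weak coupling estimate $\al_u^+\ge1-C\lambda^2$ \cite{DG}. The inequality $\al_u^+\ge3\log\phi/h_3$ is contained in \cite{DGY}, together with a bound from an orbit of period four. Which cycle is extremal has also been discussed in the physics literature \cite{KST,RP}. A one-body wave front with stretching exponent $1/(1-\al)$ was predicted in \cite{Z}.

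The iterated logarithm is a many-body effect. Because of the Jordan-Wigner strings, a commutator adds up the \emph{amplitudes} of all one-body channels that cross from one support to the other. At time $t$, the number of channels within a fixed factor of the maximal speed is a power of $\log t$. This power has to be compensated by $e^{-c\Phi}$.

\section{The Reduction to One-Body Dynamics}

\subsection{Commutators and Trace Norms}
For $a<b$, let
\[
\cN(a,b;t)=\|\chi_{[b,n]}\,e^{2itH_n}\chi_{[1,a]}\|_1,
\]
where $\|\cdot\|_1$ is the trace norm. This is an even function of $t$. The next lemma replaces the site-by-site treatment of the strings in \cite{HSS,DLLY}.

\begin{lm}\label{l:many}
For $j<j'$, $A\in\cA_{[1,j]}$ and $B\in\cA_{[j',n]}$,
\begin{align}
\|[\tau_t(A),B]\|&\le2\pi\|A\|\|B\|\,\cN(j,j';t),\label{e:mu}\\
\max_{0\le s\le t}\|[\tau_s(\sigma_j^x),\sigma^x_{j'}]\|&\ge\min\Big\{1,\max_{0\le s\le t}\cN(j-1,j'+1;s)\Big\}.\label{e:ml}
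\end{align}
\end{lm}

\begin{proof}
In terms of the fermions $c_l=\frac12\sigma_1^z\cdots\sigma^z_{l-1}(\sigma^x_l-i\sigma^y_l)$, the Hamiltonian is $2\sum (H_n)_{ll'}c_l^*c_{l'}$ plus a constant \cite{LSM}. Regard $\C^n$ as a real Euclidean space and put $\gamma(\xi)=\sum_l(\xi_lc_l^*+\bar\xi_lc_l)$. Then
\[
\{\gamma(\xi),\gamma(\xi')\}=2\operatorname{Re}\langle\xi,\xi'\rangle,\qquad \tau_t(\gamma(\xi))=\gamma(e^{2itH_n}\xi),
\]
and $\cA_{[1,j]}$ is generated by $\gamma(\C^j)$.

Let $\cE,\cF$ be real subspaces with $\dim\cE\le\dim\cF$, and let $\theta_p\in[0,\pi/2]$ be their principal angles. Thus the $\sin\theta_p$ are the singular values of the projection of $\cE$ to $\cF^\perp$, and $\cE$ has an orthonormal basis $\xi_p=\cos\theta_p\,e_p+\sin\theta_p\,f_p$ with orthonormal $e_p\in\cF$ and $f_p\in\cF^\perp$. (We omit $f_p$ if $\theta_p=0$.) Put
\[
Y=\tfrac12\sum_p\theta_p\gamma(f_p)\gamma(e_p),\qquad\Theta=\sum_p\theta_p.
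\]
The summands of $Y$ commute and are skew-adjoint, and $e^Y\gamma(e_p)e^{-Y}=\gamma(\xi_p)$. Conjugation by $\gamma(e_p)$ changes the sign of the $p$-th summand only. Hence the spectrum of $Y$ consists of all the numbers $\frac i2\sum\pm\theta_p$.

For \eqref{e:mu}, take $\cE=e^{2itH_n}\C^j$ and $\cF=\C^{j'-1}$. Then $A_0=e^{-Y}\tau_t(A)e^Y$ lies in $\cA_{[1,j'-1]}$, so it commutes with $B$. Moreover $\|\tau_t(A)-A_0\|\le\Theta\|A\|$. Each complex singular value occurs twice as a real one, so $\Theta\le\pi\cN(j,j';t)$.

For \eqref{e:ml}, let $\cE_j=\C^{j-1}\oplus\R\delta_j$. Up to a phase, $\sigma_j^x$ is the product of the $\gamma(\xi)$ over any orthonormal basis of this odd-dimensional space. Take $\cE=e^{2isH_n}\cE_j$, $\cF=\cE_{j'}$, $B=\sigma^x_{j'}$ and $A_0=e^{-Y}\tau_s(\sigma^x_j)e^Y$. The unitaries $A_0$ and $B$ commute with every $\gamma(e_p)$ and anticommute with every $\gamma(f_p)$. So they commute with each other and anticommute with $Y$. Therefore
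\[
\|[\tau_s(\sigma^x_j),B]\|=\|e^{2Y}-e^{-2Y}\|\ge2|\sin\Theta|.
\]
Now $\Theta$ is continuous in $s$, vanishes at $s=0$, and is at least $\cN(j-1,j'+1;s)$. Either it equals $\pi/2$ at some $s\le t$, or $2\sin\Theta\ge\Theta$ for all $s\le t$.
\end{proof}

\subsection{Transit Times}
A \emph{solution at $z$} is a sequence with $u(l+1)+u(l-1)+V_lu(l)=zu(l)$. We write $\Wr$ for the Wronskian and $\|u\|_J$ for the $\ell^2$-norm on an integer interval $J$. For real $E$, let $\cK(\cdot,l')$ be the solution at $E$ with $\cK(l',l')=0$ and $\cK(l'+1,l')=1$. Define
\[
T(J,E)^2=\sum_{l,l'\in J,\ l'<l}\cK(l,l')^2 .
\]
This Hilbert-Schmidt norm was used in \cite{KKL} to relate length scales to time scales. It increases with $J$ and depends only on $E$ and the word $V|_J$. By the Cauchy-Binet formula, $T^2$ is the Gram determinant on $J$ of two real solutions with Wronskian one. Hence any two complex solutions at $E$ satisfy
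\begin{equation}\label{e:gram}
T(J,E)\,|\Wr(v,\tilde v)|\le\|v\|_J\|\tilde v\|_J .
\end{equation}
Let $u$ be a solution at $E+i\eps$, and let $v$ be the solution at $E$ that agrees with $u$ at $\min J-1$ and $\min J$. Then $u(l)-v(l)=i\eps\sum_{l'\in J,\,l'<l}\cK(l,l')u(l')$ on $J$, so
\begin{equation}\label{e:vp}
\|u-v\|_J\le\eps\,T(J,E)\|u\|_J .
\end{equation}

For $z=E+i\eps$ with $\eps>0$, let $u_\pm$ be nonzero solutions at $z$ with $u_-(0)=0$ and $u_+(n+1)=0$. For $a<b$, the operator $\chi_{[b,n]}(H_n-z)^{-1}\chi_{[1,a]}$ has kernel $\pm u_+(l)u_-(l')/\Wr(u_-,u_+)$. It has rank one, and its norm is
\begin{equation}\label{e:r}
r_z(a,b)=\frac{\|u_-\|_{[1,a]}\|u_+\|_{[b,n]}}{|\Wr(u_-,u_+)|}\le\frac1\eps .
\end{equation}

\subsection{Key Result: Counting the Fast Energies}
Let $L(E,\eps)$ be the least $L$ such that $T(J,E)\ge1/\eps$ for all intervals with $|J|=L$. Put $K=\lambda+3$.

\begin{thm}[Key result]\label{t:key}
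Let $\lambda>0$ and $0<\eps\le1/10$.
\begin{itemize}
\item[(a)] $T(J,E)\ge c|J|^{1/\al}$ for all $E\in\R$ and $|J|\ge2$.
\item[(b)] For every integer $p\ge1$, the set $\{E\in[-K,K]:L(E,\eps)>\phi^{-p}\eps^{-\al}\}$ has measure at most $\eps(\log\frac1\eps)^{Cp}$.
\item[(c)] If $\eps\le c$, there are energies $E_1,\dots,E_M$, with $c\log\frac1\eps\le M\le C\log\frac1\eps$ and mutual distances at least $c\eps^{\al/2}$, such that $T(J,E_p)\le C|J|^{1/\al}$ whenever $|J|\le\eps^{-\al}$.
\end{itemize}
\end{thm}

We first derive the two main results from this theorem, and then prove it in Section~\ref{s:key}.

\section{Proof of the Second Main Result}

Let $\eps$ be small, take the energies from Theorem~\ref{t:key}(c), and put $z_p=E_p+i\eps$.

\begin{lm}\label{l:rl}
If $\eps^{-\al}\le a<b\le n+1-\eps^{-\al}$, then
\[
r_{z_p}(a,b)\ge\eps^{-1}\exp\big(-C-C(b-a)\eps^\al\big).
\]
\end{lm}

\begin{proof}
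Let $L=\lfloor c_1\eps^{-\al}\rfloor\ge2$, with $c_1\le1/2$ to be fixed. Consider intervals $J\subset J'$ with $|J|=L$ and $|J'|\le2L$. On the two-dimensional space of solutions at $E_p$, the form $\|\cdot\|_J^2$ is dominated by $\|\cdot\|_{J'}^2$. By Theorem~\ref{t:key}(a) and (c), their determinants are comparable. It follows that $\|v\|_J\ge c\|v\|_{J'}$, with $c$ independent of $c_1$. Since $\eps T(J',E_p)\le Cc_1^{1/\al}$, we can use \eqref{e:vp} to fix $c_1$ so small that
\begin{equation}\label{e:doubling}
\|u\|_J\ge c\|u\|_{J'}\quad\text{for all solutions $u$ at $z_p$.}
\end{equation}
Applying \eqref{e:gram}, \eqref{e:vp} and \eqref{e:doubling} on $J'=[a-L+1,a+L]$ gives
\[
|\Wr(u_-,u_+)|\le C\eps\,\|u_-\|_{[a-L+1,a]}\|u_+\|_{[a+1,a+L]}.
\]
At most $1+(b-a)/L$ further applications of \eqref{e:doubling} move the last interval to $[b,b+L-1]$. Now use \eqref{e:r}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
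Put $a=j-1$, $b=j'+1$ and $y=d\eps^\al$, and assume for now that $y\ge1$.

\emph{Step 1: Test vectors.} Let $\rho_+$ vanish for $l\le b$, equal one for $l\ge b+d$, and be linear in between. Similarly, let $\rho_-$ vanish for $l\ge a$ and equal one for $l\le a-d$. With $u_\pm$ taken at $z_p$, set
\[
\psi_p=\frac{\rho_+u_+}{\|u_+\|_{[b,n]}},\qquad\varphi_p=\frac{\rho_-\overline{u_-}}{\|u_-\|_{[1,a]}}.
\]
These vectors have norm at most one. By \eqref{e:r} and Lemma~\ref{l:rl}, there is a constant $C_1$ with
\begin{equation}\label{e:signal}
|\langle\psi_p,(H_n-z_p)^{-1}\varphi_p\rangle|\ge\frac{r_{z_p}(a-d,b+d)^2}{r_{z_p}(a,b)}\ge\eps^{-1}e^{-C_1y}.
\end{equation}
We also have $\|(H_n-E_p)\psi_p\|\le\eps+2/d\le3\eps^\al$. The separation of the energies then gives $|\langle\psi_p,\psi_{p'}\rangle|\le C\eps^{\al/2}$ for $p\ne p'$. As $M\le C\log\frac1\eps$, the Gram matrix of the $\psi_p$ has norm at most $C$. The same holds for the $\varphi_p$. Consequently
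\[
\sum_p|\langle\psi_p,e^{-2isH_n}\varphi_p\rangle|\le\min\{M,\ C\cN(a,b;s)\}.
\]

\emph{Step 2: Laplace transform.} Insert $(H_n-z)^{-1}=2i\int_0^\infty e^{2izs}e^{-2isH_n}\,ds$ into \eqref{e:signal}, sum over $p$, and split the integral at $t$. This yields
\[
Me^{-C_1y}\le C\max_{0\le s\le t}\cN(a,b;s)+Me^{-2\eps t}.
\]
Choose $\eps=((C_1+1)d/t)^{1/(1-\al)}$, which is small because $d\le ct$. Then $\eps t=(C_1+1)y$ and $\Phi\le y\le C\Phi$.

If $\Phi\ge1$, we obtain $\max\cN\ge c\,(\log\frac1\eps)e^{-C_1y}$. Since $\log t\le Cy\log\frac1\eps$, the claim follows from \eqref{e:ml}. If $\Phi<1$, we use the earlier time $d^{1/\al}$, at which $\Phi=1$. This is allowed because $d\ge C$, and it gives a constant lower bound.
\end{proof}

\section{Proof of the First Main Result}

The following resolvent estimate loses no power of $\eps$, which is essential at the critical exponent.

\begin{lm}\label{l:absorb}
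We have $r_{E+i\eps}(j,j')\le2\eps^{-1}\,2^{-d/(2L(E,\eps))}$.
\end{lm}

\begin{proof}
Let $u=u_+$, and let $J\subset[1,n]$ be an interval with left endpoint $a$ and $T(J,E)\ge1/\eps$. We claim that
\begin{equation}\label{e:half}
\|u\|_J^2\ge\tfrac12\|u\|^2_{[a,n]}.
\end{equation}
The inequalities \eqref{e:gram} and \eqref{e:vp} remain true if the last site of $J$ is given a weight in $[0,1]$, both in the norms and in $T^2$. Shortening $J$ continuously in this way, we may assume that $T(J,E)=1/\eps$.

Let $v$ be as in \eqref{e:vp}. Summation by parts gives
\[
\eps\|u\|_{[a,n]}^2=\big|\operatorname{Im}\big(u(a)\overline{u(a-1)}\big)\big|=|\Wr(\operatorname{Re}v,\operatorname{Im}v)|.
\]
By \eqref{e:vp} and \eqref{e:gram},
\[
4\|u\|_J^2\ge\|v\|_J^2\ge2\|\operatorname{Re}v\|_J\|\operatorname{Im}v\|_J\ge2\|u\|^2_{[a,n]}.
\]
This proves \eqref{e:half}. The interval $[j+1,j'-1]$ contains at least $d/L-1$ disjoint intervals of length $L=L(E,\eps)$, and each of them halves the remaining mass of $u$. Finally, $r_{E+i\eps}(j,j+1)\le1/\eps$.
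\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $\eps\le1/10$ and $y=d\eps^\al$. As in \cite{DT08,DLLY}, we write $e^{2isH_n}$ as a Cauchy integral over the rectangle with corners $\pm K\pm i\eps$. The vertical sides have distance at least one from the spectrum. There the Combes-Thomas estimate \cite{CT} bounds the $(l,l')$ entry of the resolvent by $Ce^{-c|l-l'|}$. Thus, for $|s|\le t$,
\[
\cN(j,j';s)\le Ce^{2\eps t}\Big(e^{-cd}+\int_{-K}^Kr_{E+i\eps}(j,j')\,dE\Big).
\]
Partition $[-K,K]$ according to the least $p\ge1$ with $L(E,\eps)>\phi^{-p}\eps^{-\al}$. On the $p$-th part we have $L(E,\eps)\le C\phi^{-p}\eps^{-\al}$; for $p=1$ this is Theorem~\ref{t:key}(a). By Lemma~\ref{l:absorb} and Theorem~\ref{t:key}(b), the integral is at most
\[
2\sum_{p\ge1}(\log\tfrac1\eps)^{Cp}\exp(-c\phi^py).
\]
Since $\phi^p\ge p$ and $y\le d$, there are constants $C_2,c_2$ such that
\[
\cN(j,j';s)\le Ce^{2\eps t-c_2y}\quad\text{if }y\ge C_2\log\log\tfrac1\eps.
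\]
Choose $\eps=(c_3d/t)^{1/(1-\al)}$ with $c_3=\min\{c_2/4,1/10\}$. Then $\eps t=c_3y$, and $y$ is a constant multiple of $\Phi$. So \eqref{e:mu} proves the theorem if $y\ge C_2\log\log\frac1\eps$. Otherwise,
\[
1\le(\log\tfrac1\eps)e^{-y/C_2}\le C\log(2+t)e^{-c\Phi},
\]
and the trivial bound $2\|A\|\|B\|$ suffices.
\end{proof}

\section{Proof of the Key Result}\label{s:key}

\subsection{Strategy and Preliminaries}
We label the bands of the periodic approximants by codes. Along a code, the trace map becomes a three-term recursion for angles. We show that its linearization expands at least at the rate $\mu$, and that every departure from two periodic patterns costs a fixed factor. Counting these departures then counts the fast energies.

Let $W_0=0$, $W_1=\lambda$ and $W_{k+1}=W_kW_{k-1}$ be the Fibonacci words, of lengths $F_0=F_1=1$, $F_2=2,\dots$. The finite subwords of $V$ do not depend on $\omega$ and include all $W_k$. Every subword of length at least $Cl$ contains all subwords of length $l$ \cite{MH}.

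Put $\kappa=\lambda/2$ and $I=\kappa^2$. Let $x_k(E)$ be half the trace of the transfer matrix over $W_k$, and let $x_{-1}=1$. Then $x_0=E/2$, $x_1=(E-\lambda)/2$, and, for $k\ge0$ \cite{S},
\begin{equation}\label{e:trace}
x_{k+2}=2x_{k+1}x_k-x_{k-1},\qquad x_{k+1}^2+x_k^2+x_{k-1}^2-2x_{k+1}x_kx_{k-1}=1+I.
\end{equation}
By Floquet theory, $\{E\in\R:|x_k(E)|<1\}$ consists of $F_k$ open intervals, the \emph{bands of level $k$}. They depend continuously on $\lambda$, their closures cover $\{|x_k|\le1\}$, and $x_k$ maps each of them diffeomorphically onto $(-1,1)$.

We need a quantitative form of S\"ut\H o's escape criterion:
\begin{equation}\label{e:escape}
|x_m|\le1<|x_{m+1}|,|x_{m+2}|\quad\Longrightarrow\quad|x_{m+3+l}|\ge(1+\kappa)^{F_l}\quad(l\ge0).
\end{equation}
Indeed, $x_{k+1}$ and $x_{k-2}$ are the two numbers $x_kx_{k-1}\pm(I+(x_k^2-1)(x_{k-1}^2-1))^{1/2}$. By induction on $k\ge m+2$, we have $|x_{k-2}|\le|x_kx_{k-1}|$, and hence $|x_{k+1}|\ge|x_kx_{k-1}|+\kappa$.

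\subsection{Codes and Angles}
For $\vt,\vt'\in[-\frac\pi2,\frac\pi2]$, define
\[
\Delta=\sqrt{I+\cos^2\vt\cos^2\vt'},\qquad q=\frac{\cos\vt\cos\vt'}\Delta,\qquad f(\vt,\vt')=\arctan\frac{\cos\vt\sin\vt'}{\Delta}.
\]
The function $f$ is even in $\vt$ and odd in $\vt'$. With $q_0=(1+I)^{-1/2}$, direct computation gives
\begin{equation}\label{e:f}
\cos f=\frac{\Delta}{\sqrt{I+\cos^2\vt}},\qquad\partial_2f=q\le q_0,\qquad\partial_1f=-\frac{I\sin\vt\sin\vt'}{\Delta(I+\cos^2\vt)}.
\end{equation}
We have $|f|\le q_0|\vt'|$ and $|f|\le\kappa^{-1}\cos\vt$. Since $I+\cos^2\vt\ge\Delta^2$, maximizing $I/\Delta^3$ over $I$ shows that
\begin{equation}\label{e:f1}
|\partial_1f|\le\tfrac2{3\sqrt3}\tan\vt\tan\vt'\le0.13\quad\text{on }[0,\tfrac\pi6]^2.
\end{equation}

\begin{defn}
A \emph{code of level $k\ge0$} is a labeled path $-1=k_0<k_1<\dots<k_N=k$. Its edges are \emph{short} (length one) or \emph{long} (length two), and no two consecutive edges are short. An interior vertex between two long edges is \emph{signed} and has a label $\sigma_i=\pm1$. The other interior vertices are \emph{neutral} and have $\sigma_i=0$. An edge is \emph{inner} if both of its ends are interior. A \emph{defect} is an inner edge with $\sigma_i+\sigma_{i+1}\ne0$, and $\df$ denotes the number of defects.
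\end{defn}

At an interior vertex, put $\sn_i=2+|\sigma_i|$. Put $\nu_i=1$ if the incoming edge is long and $\nu_i=-1$ if it is short. Given $E$, attach to the edges the numbers
\[
\tilde\Delta_{(l,l+1)}=x_{l+2}-x_lx_{l+1},\qquad\tilde\Delta_{(l,l+2)}=x_lx_{l+2}-x_{l+1}.
\]
If $x,x'$ are the half-traces at the ends of an edge, then $\tilde\Delta^2=I+(1-x^2)(1-x'^2)$ by \eqref{e:trace}.

Suppose that $|x_{k_i}|<1$ for all $i\ge1$. Define signs by $\varsigma_1=1$ and $\varsigma_i\varsigma_{i+1}=-\operatorname{sgn}\tilde\Delta_{(k_i,k_{i+1})}$, and angles $\vt_i\in[-\frac\pi2,\frac\pi2]$ by $x_{k_i}=\varsigma_i\sin\vt_i$. We say that $E$ \emph{realizes} the code if, in addition,
\begin{equation}\label{e:angle}
\sn_i\vt_i-\sigma_i\frac\pi2=f(\vt_i,\vt_{i+1})+\nu_if(\vt_i,\vt_{i-1}),\qquad0<i<N.
\end{equation}
This equation implies $2(\frac\pi2-|\vt_i|)+\frac2\kappa\cos\vt_i\ge\frac\pi2$. Hence
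\begin{equation}\label{e:apriori}
\cos\vt_i\ge c\quad\text{at interior vertices,}
\end{equation}
locally uniformly in $\lambda$.

The combinatorics in the next lemma is the band hierarchy found by Raymond \cite{R} for $\lambda>4$ and by Band, Beckus and Loewy \cite{BBL} for all $\lambda>0$. We give a direct proof because we need the equations \eqref{e:angle}.

\begin{lm}\label{l:code}
All energies in a band of level $k$ realize the same code of level $k$, and no other. This defines a bijection between the bands and the codes of level $k$.
\end{lm}

\begin{proof}
\emph{Step 1: The equations hold modulo $\pi$.} Consider an interior vertex of level $l$ with $x_l=\cos\theta$, $0<\theta<\pi$. The numbers
\[
(y_{-1},y_0,y_1,y_2)=(x_{l-2},x_{l-1},x_{l+1},x_{l+2})
\]
obey $y_{p+1}+y_{p-1}=2x_ly_p$, and we continue them by this rule. (For $l=0$, $y_{-1}$ is not needed.) So $y_{p+1}-e^{-i\theta}y_p$ is multiplied by $e^{i\theta}$ at each step. The half-traces $x_\pm$ at the two neighboring vertices are $\sn$ steps apart in this sequence. Therefore
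\begin{equation}\label{e:rotate}
\tilde\Delta_++ix_+\sin\theta=e^{i\sn\theta}\big(-\nu\tilde\Delta_-+ix_-\sin\theta\big).
\end{equation}
Take arguments and use $\theta=\frac\pi2-\varsigma\vt$. This gives \eqref{e:angle} modulo $\pi$ whenever the angles are defined.

\emph{Step 2: The case $\lambda>4$.} Let $|x_k(E)|<1$, and mark the levels $l\in[-1,k]$ with $|x_l|\le1$. By \eqref{e:escape}, no two consecutive levels are unmarked. By \eqref{e:trace} and $I>4$, no three consecutive levels are marked. So the marked levels form the path of a code, and no other path can be realized.

At an interior vertex we cannot have $x_l=\pm1$. Otherwise $(\pm1)^py_p$ would be an arithmetic progression with step of size $\kappa>2$ and with two terms in $[-1,1]$. Next, the right side of \eqref{e:angle} is smaller in modulus than $\frac\pi2-|\vt_i|$. Its difference from $\sn_i\vt_i$ is thus smaller in modulus than $\sn_i\pi/2$. By Step 1, \eqref{e:angle} holds for exactly one admissible label.

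\emph{Step 3: Continuation in $\lambda$.} The pairs $(\lambda,E)$ with $E$ in the $p$-th band of level $k$ form a connected set. The subset that realizes a given code is open by Step 1 and closed by \eqref{e:apriori}; note that the signs $\varsigma_i$ are locally constant, since $|\tilde\Delta|\ge\kappa$. Together with Step 2, this proves the first assertion.

\emph{Step 4: Every code occurs.} Suppose a code is realized on a band, and append an edge and a label. Across the band, $\vt_N$ runs through $(-\frac\pi2,\frac\pi2)$, and $f(\vt_N,\vt_{N-1})$ tends to zero at both ends. At some energy we therefore have $\sn_N\vt_N-\sigma_N\frac\pi2=\nu_Nf(\vt_N,\vt_{N-1})$. There \eqref{e:rotate} gives $x_+=0$, so the longer code is realized.

Finally, let $A_k$ and $B_k$ count the codes of level $k$ that end with a short and a long edge. Then $A_0=B_1=1$, $A_1=B_0=0$, $A_k=B_{k-1}$ and $B_k=A_{k-2}+2B_{k-2}$. Hence $A_k+B_k=F_k$, and the surjection from bands to codes is a bijection.
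\end{proof}

The heart of the proof is the following estimate, which occupies the next two subsections.

\begin{prop}\label{p:expand}
There is $\eta=\eta(\lambda)>0$ such that $|x_k'(E)|\ge c\mu^ke^{\eta\,\df}$ on every band of level $k$.
\end{prop}

\subsection{Expansion Along a Code}
We first describe the pattern with alternating labels. Define $S>\frac12$ and $s\in(s_0,\frac12)$, where $s_0=\frac{\sqrt5-1}4$, by
\[
S^2+\tfrac32S=1+I,\qquad S=\frac{2s^2}{1-2s}.
\]
Let $u_*=\arcsin s<\pi/6$. A star will denote evaluation at $(u_*,u_*)$. Put
\[
g(x)=x(1-4x^2),\qquad\varrho=I/\Delta^2=1-q^2 .
\]
Substitution gives
\[
\Delta_*=\frac{s(1-s)(1+2s)}{1-2s},\qquad\tan f_*=\frac{(1-2s)\cos u_*}{(1-s)(1+2s)}=\frac{\cos3u_*}{1+\sin3u_*}.
\]
Since $4S+3=\sqrt{25+4\lambda^2}$, it follows that
\begin{equation}\label{e:star}
3u_*+2f_*=\frac\pi2,\qquad\frac{3-g(s)\varrho_*}{q_*}=1+4S=2\cosh h_2 .
\end{equation}

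Now fix a band and let $\delta_i=d\vt_i/dE$, so that $\delta_0=0$ and $\delta_1\ge\frac12$. Subscripts $\pm$ refer to the outgoing and incoming edges at a vertex. Differentiating \eqref{e:angle} and using \eqref{e:f}, we get
\begin{equation}\label{e:jacobi}
q_+\delta_{i+1}+\nu_iq_-\delta_{i-1}=D_i\delta_i,\qquad D_i=\sn_i+\frac{I\tan\vt_i\,\sin(f_++\nu_if_-)}{\Delta_+\Delta_-}.
\end{equation}
Inserting \eqref{e:angle} once more gives
\[
D_i=\begin{cases}2+2\sin^2\vt_i\,\sqrt{\varrho_+\varrho_-}&\text{at neutral vertices,}\\[2pt]
3-g(\sigma_i\sin\vt_i)\sqrt{\varrho_+\varrho_-}&\text{at signed vertices.}\end{cases}
\]
For $u\in[0,\frac\pi2]$, let
\[
G(u)=\max\{g(x):x\ge\sin\min(u,u_*)\}.
\]
Then $0<G\le\frac1{3\sqrt3}$, and $G$ is nonincreasing and equals $g(s)$ for $u\ge u_*$. It has Lipschitz constant at most $12s^2-1$. At a signed vertex, \eqref{e:angle} gives $\sigma_i\vt_i\ge-\pi/6$, and so $g(\sigma_i\sin\vt_i)\le G(|\vt_i|)$.

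To each end of an edge at an interior vertex we assign a weight
\[
a=\begin{cases}\frac12\big(3-G(|\vt_i|)\varrho\big)&\text{at a signed vertex,}\\
a_2:=1+q_0^2/2&\text{at a neutral vertex, on the long edge,}\\
a_1:=1-q_0^2/2&\text{at a neutral vertex, on the short edge.}\end{cases}
\]
Then $D_i\ge a_++a_-$ in all cases. For an inner edge with weights $a,a'$, define
\[
h=\arcosh\frac{\sqrt{aa'}}q\ \text{ if it is long},\qquad h=\arsinh\frac{\sqrt{aa'}}q\ \text{ if it is short}.
\]
The following is a version of Wojtkowski's cone estimate \cite{W}.

\begin{lm}\label{l:cone}
On the band, $|x_k'|\ge c\exp\sum h$, where the sum runs over the inner edges.
\end{lm}

\begin{proof}
We may assume $N\ge2$. At interior vertices put $P_i=q_+\delta_{i+1}-a_+\delta_i$. If $\delta_i>0$, then \eqref{e:jacobi} gives $P_i\ge a_-\delta_i-\nu_iq_-\delta_{i-1}$. In particular $P_1\ge1/4$. Inductively, along an inner edge,
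\[
q\delta_{i+1}=a\delta_i+P_i>0,\qquad qP_{i+1}\ge(aa'-\nu_{i+1}q^2)\delta_i+a'P_i>0.
\]
The Cauchy-Schwarz inequality gives
\[
\delta_{i+1}P_{i+1}\ge q^{-2}\big(\sqrt{aa'}+\sqrt{aa'-\nu_{i+1}q^2}\,\big)^2\delta_iP_i=e^{2h}\delta_iP_i .
\]
On the last edge, $|x_k'|=\delta_N\cos\vt_N\ge\kappa q\delta_N\ge2\kappa(a\delta_{N-1}P_{N-1})^{1/2}$.
\end{proof}

\subsection{The Cost of a Defect}
Put $h'=\arcosh(a_2/q_0)$ and $h''=\arsinh(a_1/q_0)$. Since $a_2^2-q_0^2=a_1^2+q_0^2=1+q_0^4/4$, one finds $\sinh(h'+h'')=2/q_0^2$. This means that
\[
h'+h''=h_3 .
\]
Give the three kinds of edge ends, in the order listed above, the values $h_2/2$, $h'/2$ and $h''/2$. For an inner edge, let $\bar h$ be the sum of the values of its two ends.

The inequality $h\ge\bar h$ can fail on a single edge. We correct it by terms that cancel in the sum. Consider an end at a signed vertex with label $\sigma$ and angle $\vt$, and let $\vt'$ be the angle at the other end. Write
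\[
u=|\vt|,\qquad u'=|\vt'|,\qquad e=u-u_*,\qquad e'=u'-u_*.
\]
With a constant $\Lambda>0$ fixed in the proof below, set
\[
\Gamma=m(e)\Big(\frac32\sigma\vt-\sigma f(\vt,\vt')-\frac\pi4\Big),\qquad
m(e)=\begin{cases}0.1\,\Lambda,&e\ge0,\\0.84\,\Lambda/q_0,&e<0.\end{cases}
\]
At neutral ends, set $\Gamma=0$. By \eqref{e:angle}, \emph{the two terms $\Gamma$ at any interior vertex add up to zero.}

\begin{lm}\label{l:edge}
For a suitable $\Lambda$, every inner edge satisfies $h\ge\bar h+\Gamma+\Gamma'$, where $\Gamma,\Gamma'$ belong to its two ends. On a defect, the two sides differ by at least some $\eta(\lambda)>0$.
\end{lm}

\begin{proof}
If both ends are neutral, the edge is not a defect, and the claim follows from $q\le q_0$. For the other edges we use $w=\cos^{-2}u$ and $w'=\cos^{-2}u'$, so that $q^{-2}=1+Iww'$. Note that $1.1<w_*<4/3$.

\emph{Step 1: The correction terms.} We claim that at a signed end
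\begin{equation}\label{e:AB}
\Gamma\le m(e)\big(\tfrac32e+f(u,u')-f_*\big)\le\Lambda\big(A(e)+B(e')\big),
\end{equation}
where
\[
A(e)=\begin{cases}0.15\,e,&e\ge0,\\1.15\,e/q_0,&e<0,\end{cases}\qquad
B(e')=\begin{cases}0.84\,e',&e'\ge0,\\0.075\,q_0e',&e'<0.\end{cases}
\]
The first inequality follows from \eqref{e:star}. For the second, recall that $\partial_2f\le q_0$ everywhere, and note that $\partial_2f\ge q_*\ge\frac34q_0$ on $[0,u_*]^2$. If $e\ge0$, apply these bounds to the right side of $f(u,u')-f_*\le f(u_*,u')-f_*$. If $e<0$, apply them to $f(u,u')-f(u,u_*)$. In that case $f(u,u_*)-f_*\le0.13|e|$ by \eqref{e:f1}, and $0.84\cdot1.37\ge1.15$.

\emph{Step 2: Two signed ends.} For $a>1$, let $\cH_a(\chi)=\arcosh\sqrt{a(1+\chi)}$. Its derivative with respect to $\log\chi$ is
\[
\dot\cH_a(\chi)=\frac{\chi}{2\sqrt{(1+\chi)(1+\chi-1/a)}}.
\]
This increases with $\chi$, so $\cH_a$ is convex in $\log\chi$. Abbreviate $G=G(u)$ and $\tilde G=G(u')$. Then
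\[
h=\cH_{9/4}(\chi),\qquad\chi=\tfrac19Iww'Q,\qquad Q=9-3(G+\tilde G)+G\tilde G\varrho\ge7.8.
\]
By \eqref{e:star}, $\cH_{9/4}(\chi_*)=h_2=\bar h$. We fix
\[
b=\dot\cH_{9/4}(\chi_*),\qquad\Lambda=2b\tan u_* .
\]

The function $Q$ is nondecreasing in $u$ and in $u'$. For $u<u_*$, we have $\partial_uQ\le3(12s^2-1)+\frac1{54}\tan u_*$, because $\partial_u\varrho=2\varrho(1-\varrho)\tan u$. Hence
\begin{equation}\label{e:slope}
1+\frac{\partial_u\log Q}{2\tan u_*}\le1.002+0.385\Big(6s-\frac1{2s}\Big)\le1.1\Big(S+\frac12\Big)\le\frac{1.1}{q_0}.
\end{equation}
For the middle inequality, note that at $s=s_0$ its left side is below $1.093$ and its right side is $1.1$. For $s\ge s_0$, the left side has derivative at most $4.4$, while $dS/ds=4s(1-s)/(1-2s)^2\ge5.8$. The last inequality holds because $S\ge\frac12$.

Let $\ell(e)=e$ for $e\ge0$ and $\ell(e)=1.1\,e/q_0$ for $e<0$. By convexity, $\log(w/w_*)\ge2e\tan u_*$. With \eqref{e:slope}, this gives $\log(\chi/\chi_*)\ge2(\ell(e)+\ell(e'))\tan u_*$. Thus $h-\bar h\ge\Lambda(\ell(e)+\ell(e'))$. Since $\ell(e)-A(e)-B(e)\ge0.01|e|$, we conclude from \eqref{e:AB} that
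\[
h-\bar h-\Gamma-\Gamma'\ge0.01\,\Lambda(|e|+|e'|).
\]

Suppose that the edge is a defect, so that $\sigma=\sigma'$. We are done unless $u,u'\in[u_*/2,3u_*/2]$. In that case the first inequality in \eqref{e:AB} has room to spare. If $\sigma\vt<0$, we gain $3m(e)u$ in $\Gamma$. If $\sigma\vt>0$, we gain $2m(e')f(u',u)$ in $\Gamma'$. Both gains are bounded below by a positive constant.

\emph{Step 3: One signed and one neutral end.} Let $u$ belong to the signed end, and put $a=\frac32a_2\in(\frac32,\frac94)$. Now
\[
h=\cH_a(\chi),\qquad\chi=(1-G/3)Iww'.
\]
We keep $\chi_*$ from Step 2. It satisfies $I\le\chi_*\le(1-G_*/3)^2Iw_*^2$. Define $\bar\chi$ by $(1+\bar\chi)^2=(1+I)(1+\chi_*)$, so that $\sqrt{I\chi_*}\le\bar\chi\le\chi_*$. Then $\cosh^2\cH_a(\bar\chi)=\cosh h_2\cosh h'$. Since $\log\cosh$ is convex,
\[
\cH_a(\bar\chi)\ge\tfrac12(h_2+h')=\bar h .
\]
The slope $b_1=\dot\cH_a(\bar\chi)$ satisfies
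\begin{equation}\label{e:b1}
0.75\,b\le b_1\le1.04\,b .
\end{equation}
Indeed, $b_1\ge\dot\cH_{9/4}(\bar\chi)\ge b\bar\chi/\chi_*\ge b/w_*$. In the other direction,
\[
\frac{b_1^2}{b^2}\le\frac{\bar\chi+5/9}{\bar\chi+1-1/a}\le1+\frac{1/a-4/9}{I+1/3}=1+\frac{4I}{18I^2+33I+9}\le1.07 .
\]

Next, $(1+\bar\chi)^2=(1+\sqrt{I\chi_*})^2+(\sqrt{\chi_*}-\sqrt I)^2$ and $1\le\sqrt{\chi_*/I}\le w_*$. With $\zeta=q_0s\tan u_*$, this gives
\[
\log\frac{\bar\chi}{\sqrt{I\chi_*}}\le\frac{(\sqrt{\chi_*}-\sqrt I)^2}{2(1+I)\sqrt{I\chi_*}}\le\frac{q_0^2}2\Big(w_*+\frac1{w_*}-2\Big)=\frac{\zeta^2}2\le0.111\,\zeta .
\]
The last step uses $q_0\le1/S$, which implies $\zeta\le(1-2s)/(2\cos u_*)\le0.221$.

The bound \eqref{e:slope} also holds with $3-G$ in place of $Q$, because $3-G\ge2.8$. Moreover, $\log w'\ge u'^2$ and $(1-G_*/3)Iw_*\ge\sqrt{I\chi_*}$. So the tangent line of $\cH_a$ at $\log\bar\chi$ yields
\[
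h-\bar h\ge b_1\big(2\ell(e)\tan u_*+u'^2-0.111\,\zeta\big).
\]
By \eqref{e:b1} and $1.04\cdot1.1\le1.15$, we have $2b_1\ell(e)\tan u_*\ge\Lambda A(e)$. In view of \eqref{e:AB}, it remains to show that
\begin{equation}\label{e:last}
u'^2-\Lambda B(e')/b_1\ge0.13\,\zeta .
\end{equation}
We use \eqref{e:b1} and $\tan u_*\le1.103\,u_*$. If $e'\ge0$, the left side of \eqref{e:last} is at least
\[
u'^2-2.5\,u_*(u'-u_*)\ge\tfrac{15}{16}u_*^2\ge0.13\,\zeta.
\]
If $e'<0$, put $\gamma=0.14\,q_0\tan u_*$. The left side is then at least
\[
u'^2+\gamma(u_*-u')\ge\gamma(u_*-\gamma/4)\ge0.13\,\zeta.
\]
Thus $h-\bar h-\Gamma\ge0.019\,b_1\zeta>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:expand}]
Sum Lemma~\ref{l:edge} over the inner edges. The terms $\Gamma$ cancel, except for two bounded ones. Apart from boundary terms, a signed vertex contributes $h_2$ to $\sum\bar h$ and $2$ to the length of the path. A neutral vertex contributes $h_3/2$ and $3/2$. Hence $\sum h\ge k\log\mu+\eta\,\df-C$, and Lemma~\ref{l:cone} applies.
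\end{proof}

\subsection{Almost Optimal Codes}
We single out some \emph{special} codes. If $h_2/2\le h_3/3$, these are the codes with only long edges and at most one defect. Otherwise, they are the codes with at most one signed vertex.

\begin{lm}\label{l:special}
On the band of a special code of level $k$, we have $|x_k'|\le C\mu^k$, and $\delta_i\le C\mu^{k_i}$ for $0<i<N$.
\end{lm}

\begin{proof}
Apart from a bounded number of vertices, the code consists of at most two runs without defects. We first show that the angles approach a periodic pattern exponentially fast in the distance from the ends of a run.

In a neutral run, \eqref{e:angle} gives $2|\vt_i|\le q_0(|\vt_{i-1}|+|\vt_{i+1}|)$. Since $q_0<1$, the angles approach zero.

In a signed run, $v_i=\sigma_i\vt_i$ satisfies $3v_i+f(v_i,v_{i-1})+f(v_i,v_{i+1})=\frac\pi2$. If both neighbors lie in $[-x,y]$ with $x,y\ge0$, then $v_i\in[\frac\pi6-\frac23y,\frac\pi6+\frac23x]$. Starting from $x=y=\frac\pi2$, six iterations give $v_i\in[0,\frac\pi6]$ away from the ends. There \eqref{e:f1} and \eqref{e:star} give
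\[
2.74\,|v_i-u_*|\le|v_{i-1}-u_*|+|v_{i+1}-u_*|,
\]
so the $v_i$ approach $u_*$.

By \eqref{e:apriori}, the transfer matrices of \eqref{e:jacobi} are bounded, except possibly for the last one. They therefore differ from those of the periodic pattern by errors with bounded sum. For the signed pattern, the leading eigenvalue is $e^{h_2}$ per two levels, by \eqref{e:star}. For the neutral pattern, the product over three levels has determinant $-1$ and trace $4/q_0^2=2\sinh h_3$, so its leading eigenvalue is $e^{h_3}$. Gronwall's inequality now gives $\delta_i\le C\mu^{k_i}$. On the last edge, $|x_k'|\le Cq\delta_N$ by \eqref{e:apriori}, and \eqref{e:jacobi} bounds $q\delta_N$ by $C\mu^k$.
\end{proof}

\subsection{From Traces to Transit Times and Conclusion}
Let $T_k$ be the value of $T(\cdot,E)$ on the word $W_k$. Let $\mathsf M$ be the transfer matrix of $W_k$, and let $\mathsf P$ be the Gram matrix of the two fundamental solutions on it. Differentiating the product $\mathsf M$ in $E$ gives $\mathsf M^{-1}\mathsf M'=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\mathsf P$. This matrix is traceless, and $\det\mathsf M'=T_k^2$. The same identity for $\mathsf M^2=2x_k\mathsf M-1$ yields
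\[
T(W_kW_k,E)^2=4x_k^2T_k^2+4x_k'^2 .
\]
The left side equals $\det(\mathsf P+\mathsf M^{\top}\mathsf P\mathsf M)$, which is at least $4T_k^2$ by Minkowski's determinant inequality. Also, $W_{k+3}=W_{k+1}W_kW_kW_{k-1}$. Hence, for $k\ge1$,
\begin{equation}\label{e:Tk}
T_{k+3}\ge2\max\{|x_k|T_k,|x_k'|\},\qquad(1-x_k^2)T_k^2\le x_k'^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:key}]
Let $E\in\R$ and $k\ge2$. Let $m$ be the largest level in $[-1,k-3]$ with $|x_m|\le1$. If $m\ge1$, then $E$ lies in the closure of a band of level $m$, and $\df$ refers to the code of that band. Otherwise put $\df=0$. By \eqref{e:Tk}, Proposition~\ref{p:expand} and $T_2=1$,
\[
T_k\ge T_{m+3}\ge c\mu^me^{\eta\,\df}.
\]
If $k\ge m+6$, then \eqref{e:escape} and \eqref{e:Tk} also give $T_k\ge(1+\kappa)^{F_{k-m-6}}T_{m+3}$. This factor grows faster than any exponential in $k-m$. In all cases, therefore,
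\begin{equation}\label{e:Tlower}
T_k\ge c\mu^ke^{\eta(\df+k-m)}.
\end{equation}

(a) Every long interval $J$ carries a copy of some $W_k$ with $\phi^k\ge c|J|$. Use \eqref{e:Tlower} and $\mu=\phi^{1/\al}$. For the remaining intervals, use $T\ge1$.

(b) Fix $R\ge1$ such that, for $k\ge1$, every interval of length $\lfloor R\phi^k\rfloor$ carries a copy of $W_k$. Let $k$ be the largest integer with $R\phi^k\le\phi^{-p}\eps^{-\al}$. Then $\mu^{-k}\le\eps e^{Cp}$ and $k\le C\log\frac1\eps$. If $k<2$, the asserted bound exceeds $2K$ for large $C$, so let $k\ge2$.

Every energy in the set under consideration has $T_k<1/\eps$. By \eqref{e:Tlower}, it satisfies $\df+k-m\le Cp$. There are four choices for the level and label of the first interior vertex of a code. From each interior vertex, there is one way to continue without a defect and there are at most two ways to continue with one. So at most $4(2k+1)^{Cp}$ bands of each level $m\in[k-Cp,k]$ are relevant. Each has length at most $C\mu^{-m}\le\eps e^{Cp}$, by Proposition~\ref{p:expand}. If $m\le0$, the same bound holds for the length of $[-K,K]$. Summing over $m$ proves (b).

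(c) Start from the special codes without defects that begin with a long edge. Introduce one irregularity: in the signed pattern, repeat one label; in the neutral pattern, insert one extra long edge. The resulting codes are special. After the irregularity, they all visit the same levels, wherever it was placed.

Among these levels choose $m$ with $\mu^m$ comparable to $\eps^{-\al/2}$, and a final level $k>m$ that is sufficiently large in terms of $\eps$. Placing the irregularity before level $m$ gives between $cm$ and $m$ codes of level $k$ whose initial parts up to level $m$ are distinct. Choose one energy $E_p$ from the band of each.

By Lemma~\ref{l:code}, the $E_p$ lie in distinct bands of level $m$. We have $|x_m(E_p)|\le1-c$ by \eqref{e:apriori}, and $|x_m'|\le C\mu^m$ on these bands by Lemma~\ref{l:special}. So their mutual distances are at least $c\mu^{-m}\ge c\eps^{\al/2}$.

Finally, if $|J|\le\eps^{-\al}$, then $V|_J$ is a subword of $W_{k_i}$ for an interior vertex with $F_{k_i}\le C|J|$. By \eqref{e:Tk} and Lemma~\ref{l:special},
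\[
T(J,E_p)\le T_{k_i}\le\delta_i\le C\mu^{k_i}\le C|J|^{1/\al}.\qedhere
\]
\end{proof}

\section{Identification of $\al$ with $\al_u^+$}

\begin{proof}[Proof of Theorem~\ref{t:exponent}]
We use the following known formula, in which the limit exists:
\[
\frac{\log\phi}{\al_u^+}=\lim_{k\to\infty}\frac1k\log\min\{|x_k'(E)|:x_k(E)=0\}.
\]
It is proved for the time-averaged exponent in \cite[Propositions 3.7 and 3.8]{DGY}. The averaging is removed in \cite[Section 7]{DLLY}, by an argument that does not involve the step discussed in the next section. By Proposition~\ref{p:expand}, the limit is at least $\log\mu$. Every band contains a zero of $x_k$, and special codes exist at arbitrarily high levels. So Lemma~\ref{l:special} shows that the limit is at most $\log\mu$.
\end{proof}

\section{Remark on Bounds with Exponential Tails}\label{s:remark}

In \cite{DLLY}, $LR(\beta)$ denotes the statement that, for some $C,c>0$ and $v\ge0$,
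\[
\|[\tau_t(A),B]\|\le C\|A\|\|B\|e^{-c(d-vt^\beta)}
\]
for all $j<j'\le n$, $t>0$, $A\in\cA_{\{j\}}$ and $B\in\cA_{[j',n]}$. The first main theorem there asserts $LR(\beta)$ for all $\beta>\al_u^+$. This form of the tail cannot be retained.

\begin{cor}
For every $\lambda>0$ and every phase, $LR(\beta)$ fails for all $\beta<1$.
\end{cor}

\begin{proof}
We may assume $\beta\ge0$. Take $d=\lfloor t^\theta\rfloor$ with $\beta<\theta<1$, and let $t\to\infty$. Then $t^\beta=o(d)$ and $\Phi=d\,(d/t)^{\al/(1-\al)}=o(d)$. Theorem~\ref{t:lower} gives a commutator of size $e^{-o(d)}$ at some time $s\le t$, while $LR(\beta)$ would bound it by $Ce^{-cd/2}$.
\end{proof}

The discrepancy arises in Step 3 of the proof of the key result of \cite{DLLY}. There $(1+\delta)^{-F_{M_1-M_0}}$ is estimated by an exponential in the difference $F_{M_1}-F_{M_0}$, whereas $F_{M_1-M_0}$ is comparable to the quotient $F_{M_1}/F_{M_0}$. With the quotient, that argument leads to a bound of the form $Ct^C\exp(-cd/t^\beta)$ for $t\ge1$ and $\beta>\al_u^+$. The principal conclusion of \cite{DLLY,PRL}, that $\al_u^+$ is the exponent of the light cone, is therefore unaffected. Theorem~\ref{t:upper} implies this corrected bound, for arbitrary supports and without the factor $t^C$.

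\end{document}
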